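# Multiple Experiments and Multiple Doses: Identifying the Joint Distribution of Continuous Potential Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Experiments that share their transition probabilities can identify the joint distribution of categorical potential outcomes, using one experiment for each category. This article treats continuous outcomes with a fixed number $m$ of experiments and an ordered treatment. Let $k=\lfloor m/2\rfloor$. Under transportability at each dose, and smoothness and rank conditions on the observed densities, we prove that the sharp bounds on every smooth cross-world estimand have width at most a constant times $V$. Here $V$ is an explicit functional of the observed distribution that measures the $2k$-th variation of individual dose–response curves. No Markov property, monotonicity or rank invariance is assumed. The bound has the optimal order: for diffusion-type responses observed at $J+1$ doses, the width is of exact order $J^{1-k}$. We also construct finite-sample confidence intervals of length $O(V+n^{-1/2+\gamma})$ for every $\gamma>0$. For a continuous treatment, four experiments identify the entire potential outcome process whenever an observable linear restriction holds.

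**Keywords:** Causal Inference, Continuous Treatment, Data Fusion, Partial Identification

## 1. Introduction

A treatment that helps on average may still harm many of those who receive it. The harm rate, the probabilities of causation and the distribution of individual effects all depend on how potential outcomes are paired within individuals. One randomized trial does not reveal this pairing, so researchers either report bounds or impose a restriction such as rank invariance (Heckman et al., 1997; Fan and Park, 2010; Kallus, 2022).

Wu and Mao (2025) showed that several trials can recover the pairing when the law of the treated outcome given the untreated outcome is common to them. Their argument inverts a linear system and needs as many trials as there are outcome categories. Continuous outcomes were left open, and Wu and Wang (2026) list them as an ongoing problem. Wu and Mao also point out that their argument does not directly reach continuous treatments.

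We answer both questions by showing that intermediate doses can take the place of additional trials. There are three contributions. First, and most importantly, we bound the width of the identified set by an observable quantity, uniformly in the number of arms (Theorem 1), and we prove that the order of this bound is optimal (Theorem 2). For diffusion-type responses,

$$\text{width of the sharp bounds with } m \text{ trials and } J+1 \text{ arms}\ \asymp\ J^{\,1-\lfloor m/2\rfloor}.$$

Thus the bounds do not shrink to a point with three trials, have width $J^{-1}$ with four, and have width $J^{-4}$ with ten. Second, we give confidence intervals that are valid at every sample size and whose sampling term is nearly parametric (Theorem 3). Third, for a continuous treatment we identify the joint law of all potential outcomes from finitely many trials (Theorem 4).

Multiple trials were used for principal stratification by Jiang et al. (2016). Shahn and Madigan (2025) observed that subgroups of one study can serve as the trials, which is also true here. Koch and Imai (2026) characterize identification by support restrictions for discrete variables, and Chaoge et al. (2026) treat continuous outcomes through bounds and copula models. With two arms, our identified set is a set of simultaneous transports in the sense of Wang and Zhang (2022). Work on recovering dynamics from marginal distributions typically compares one autonomous diffusion with another (Guan et al., 2025; Yu and Li, 2026). Our identified set contains every transportable law, Markov or not.

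Several ideas in the proofs are classical. They include Lindeberg's (1922) replacement argument, interpolation in Chebyshev systems (Karlin and Studden, 1966), and Oleinik's estimate for degenerate parabolic equations (Stroock and Varadhan, 1979, Section 3.2). Theorem 4 is related to martingale characterizations of Brownian motion without path continuity (Wesołowski, 1990), and to fake Brownian motions (Hamza and Klebaner, 2007; Beiglböck et al., 2021).

Section 2 introduces the notation. Section 3 gives the assumptions and the main bounds. Section 4 treats inference, Section 5 treats continuous treatments, and Section 6 concludes. All proofs are in the Supplementary Material.

## 2. Setup

Let $G\in\{1,\dots,m\}$ index the trials, where $m\ge2$, and put $k=\lfloor m/2\rfloor$ and $q=2k$. The dose $A$ takes values in
$$\mathcal A_J=\{a_j=j/J:\ j=0,\dots,J\}.$$
A binary treatment is the case $J=1$. The potential outcome at dose $a$ is $Y^a\in\mathbb R$, and we observe $Y=Y^A$. We write $\mathbb P_g$ and $\mathbb E_g$ for probability and expectation in trial $g$. In that trial, $Y^a$ has a positive density $p_g(a,y)$ and distribution function $F_g(a,y)$.

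Label the target trial as trial 1. For a bounded measurable function $c$, the estimand is
$$\theta(c)=\mathbb E_1\,c(Y^0,Y^1).$$
The choice $c(x,z)=\mathbb I(z<x)$ gives the harm rate. The choice $c(x,z)=u(z-x)$ gives the mean utility of the individual effect. We measure smoothness by $\|c\|_d=\max_{i\le d}\sup_{x,z}|\partial_x^ic(x,z)|$, and use the same notation for functions of $x$ alone. The class $C_b^\infty$ consists of the bounded smooth functions whose derivatives are all bounded.

## 3. Nonparametric Identification

### 3.1. Basic Assumptions

**Assumption 1 (Randomization).** Given $G$, the dose $A$ is independent of $(Y^a)_a$, and every dose has positive probability.

**Assumption 2 (Sequential transportability).** For every dose $a$, $\ (Y^b)_{b>a}\perp\!\!\!\perp G\mid Y^a$.

For $J=1$, Assumption 2 is exactly the assumption of Wu and Mao (2025). In general, it says that individuals with the same outcome at one dose have the same distribution of responses to further treatment, whichever trial they belong to. It allows these responses to depend on the outcomes at lower doses.

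This is a cross-world assumption, and randomization does not imply it. Some restriction beyond $a=0$ is necessary if intermediate arms are to help. Otherwise the intermediate outcomes could be taken conditionally independent of $Y^1$ given $Y^0$, and would place no constraint on $(Y^0,Y^1)$.

Let $\mathcal I_J$ be the set of all laws of the potential outcomes that satisfy Assumption 2 and have the observed densities $p_g(a_j,\cdot)$. The width of the sharp bounds on $\theta(c)$ is
$$W_J(c)=\sup_{\mathcal I_J}\theta(c)-\inf_{\mathcal I_J}\theta(c).$$
The next two conditions involve only the marginal densities.

**Condition 1 (Smoothness).** The observed densities extend to densities $p_g(a,\cdot)$, $a\in[0,1]$, such that:

(i) every partial derivative of $\log p_g(a,y)$ of order at least one is bounded;

(ii) $p_g(0,x)\le Kp_g(0,y)e^{-|x-y|/K}$ whenever $0\le y\le x$ or $x\le y\le0$.

**Condition 2 (Full rank).** For every $a\in[0,1]$:

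(i) no nontrivial linear combination of $p_1(a,\cdot),\dots,p_q(a,\cdot)$ has $q$ zeros, counted with multiplicity;

(ii) $|\det(\partial_y^ip_g/p_g)_{0\le i<q,\ 1\le g\le q}|\ge1/K$ for all $y$.

Condition 2(i) says that the matrix $(p_g(a,y_i))_{q\times q}$ has full rank for any $q$ outcome values, with derivatives used for repeated values. Part (ii) makes this uniform.

### 3.2. Bounds for the Joint Distribution of Potential Outcomes

Define weights $\kappa_1(a,y),\dots,\kappa_q(a,y)$ by the linear system
$$\sum_{g=1}^q\kappa_g\,\partial_y^ip_g=0\quad(0\le i\le q-2),\qquad \sum_{g=1}^q\kappa_g\,\partial_y^{q-1}p_g=p_1, \tag{1}$$
and put
$$V_J=\sum_{j=1}^J\int\sum_{g=1}^q\kappa_g(a_{j-1},y)\{F_g(a_j,y)-F_g(a_{j-1},y)\}\,dy. \tag{2}$$
This quantity depends only on the arm-specific outcome distributions.

**Theorem 1 (Continuous outcome).** Suppose that Assumptions 1–2 and Conditions 1–2 hold, and let $N=6(q+1)(q+2)$. There is a constant $C$, depending only on $m$ and the bounds in Conditions 1–2, such that the following hold for every $J\ge1$.

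(a) For every $c$ with $\|c\|_N<\infty$,
$$W_J(c)\le C\,\|c\|_N\,V_J .$$

(b) Under every law in $\mathcal I_J$, the increments $\Delta_j=Y^{a_j}-Y^{a_{j-1}}$ satisfy
$$C^{-1}\sum_{j}\mathbb E_1\min(|\Delta_j|,1)^{2k}\ \le\ V_J\ \le\ C\sum_j\mathbb E_1\big(|\Delta_j|^{2k}e^{C|\Delta_j|}\big).$$

Part (b) says that the data reveal how far individual outcomes move between adjacent doses, although no individual is seen at two doses. Part (a) says that this one number controls all remaining ambiguity about smooth estimands.

To see why, note that Assumption 2 gives
$$\mathbb E_1\left\{\frac{p_g}{p_1}(a_{j-1},Y^{a_{j-1}})\ \Big|\ Y^{a_j},\dots,Y^{a_J}\right\}=\frac{p_g}{p_1}(a_j,Y^{a_j}).$$
The trials therefore fix $q$ generalized moments of each increment, leaving an error of order $|\Delta_j|^q$. Since $q$ is even, this error is dominated by a nonnegative variable whose mean is observable. The main difficulty is to combine the $J$ steps with a constant free of $J$, because the unknown transition laws need not be smooth.

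Smoothing an indicator gives a bound for the whole distribution of individual effects.

**Corollary 1.** In Theorem 1, suppose also that the true law of $Y^1-Y^0$ in trial 1 has a density bounded by $K$. Then the sharp bounds on $\mathbb P_1(Y^1-Y^0\le t)$ have width at most $CV_J^{1/(N+1)}$, uniformly in $t$.

The following nonparametric family of responses serves as our benchmark.

**Example 1 (Accumulating effects).** Suppose that each increment of dose adds a small random effect whose law depends on the current outcome:
$$dY^a=\mu(a,Y^a)\,da+\sqrt{2s(a,Y^a)}\,dB_a .$$
Here $\mu,s\in C_b^\infty$ are unknown, $\inf s>0$, and the Brownian motion $B$ is independent of $(G,Y^0)$. The control densities are positive and continuous. We denote this law by $\mathbb P^\circ$. It satisfies Assumption 2, and it satisfies neither monotonicity nor rank invariance.

In this example it is enough to check Conditions 1–2 in the control arms, in the following sense.

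**Proposition 1.** In Example 1, suppose that $p_g(0,y)\propto e^{\vartheta_gy}p_*(y)$ with distinct $\vartheta_g$. Suppose also that the derivatives of $\log p_*$ of order at least one are bounded, and that Condition 1(ii) holds. Then Conditions 1–2 hold, whatever $\mu$ and $s$ are.

One such family is $p_*(y)=1/\cosh y$ with $|\vartheta_g|<1$.

### 3.3. Sharpness

Some estimands are identified from the arms $a=0,1$ alone. If
$$c(x,z)=\phi(x)+\sum_{g=1}^m\frac{p_g(0,x)}{p_1(0,x)}\,\psi_g(z) \tag{3}$$
with bounded $\psi_g$, then $\theta(c)=\mathbb E_1\phi(Y^0)+\sum_g\mathbb E_g\psi_g(Y^1)$. We call $c$ *nonelementary* if it does not agree almost everywhere with any function of the form (3). The harm indicator and its smooth version $1/(1+e^{z-x})$ are always nonelementary, since neither is a finite sum of products.

**Theorem 2 (Exact order).** Suppose that the observed densities are those of Example 1, and let $c$ be bounded, measurable and nonelementary. Then
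$$\inf_{J\ge1}J^{k-1}W_J(c)>0 .$$
If, in addition, Conditions 1–2 hold and $\|c\|_N<\infty$, then
$$W_J(c)\asymp V_J\asymp J^{\,1-\lfloor m/2\rfloor}.$$

The lower bound holds for every choice of the $m$ trial populations. It shows that, for such data, finitely many trials with finitely many arms never identify a nonelementary estimand. It also shows that trials help in pairs: a fifth trial leaves the order unchanged, while a sixth improves it from $J^{-1}$ to $J^{-2}$. Condition 1 excludes normal tails, but Remark S1 gives the same exact order for normal location families with constant $\mu$ and $s$.

## 4. Estimation and Inference

Suppose that each trial has $n$ independent units, with doses drawn uniformly from $\mathcal A_J$. The number of arms may depend on $n$. Fix the bounds in Conditions 1–2. Let $\mathcal M_J$ be the set of all laws that satisfy Assumptions 1–2 and those conditions under this design.

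Let $\widehat{\mathbb P}_g$ be the empirical law of $(A,Y)$ in trial $g$. For $\alpha\in(0,1/2)$, put
$$t_n=2\sqrt{\{4\log(2n+1)+\log(8m/\alpha)\}/n}.$$
Let $\mathrm{CI}_n$ be the smallest closed interval containing $\theta(c)$ for every $\mathbb P'\in\mathcal M_J$ such that
$$\Big|\sqrt{\mathbb P'_g\{(A,Y)\in B\}}-\sqrt{\widehat{\mathbb P}_g(B)}\Big|\le t_n\quad\text{for all } g \text{ and all closed rectangles } B. \tag{4}$$
Its midpoint serves as a point estimator.

**Theorem 3.** Let $\mathbb P\in\mathcal M_J$ and $\|c\|_N<\infty$.

(a) For every $n$ and $J$, we have $\theta(c)\in\mathrm{CI}_n$ on an event of probability at least $1-\alpha$.

(b) Suppose that $\int p_1(0,y)p_g(0,y)^{-1/2}dy\le K$ for $g\le q$. Then, on the same event and for every $\gamma>0$,
$$\operatorname{length}(\mathrm{CI}_n)\le C\|c\|_N\big(V_J+n^{-1/2+\gamma}\big),$$
where $C$ depends only on $\alpha$, $\gamma$, $m$ and the fixed bounds.

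(c) Every interval with coverage $1-\alpha$ over $\mathcal M_J$ has length at least $W_J(c)/2$ with probability at least $1-2\alpha$.

The overlap requirement in (b) holds for the family following Proposition 1 when $|\vartheta_g|<1/3$. In the setting of Theorem 2, the length is $O(J^{1-k}+n^{-1/2+\gamma})$, and the first term cannot be improved. With ten trials, about $n^{1/8}$ arms therefore give nearly root-$n$ inference.

## 5. Extension to Continuous Treatments

Now let the dose range over $[0,1]$. In each trial its law has a positive density on $(0,1)$ and an atom at $1$. We take the curves $a\mapsto Y^a$ to be right-continuous with left limits, so randomization identifies every marginal law. Define $\mathcal I_\infty$ and $W_\infty$ as before, and put
$$V_\infty=\int_0^1\!\!\int\sum_{g=1}^q\kappa_g(a,y)\,\partial_aF_g(a,y)\,dy\,da .$$

**Theorem 4 (Continuous treatment).**

(a) Suppose that Assumption 2 and Conditions 1–2 hold. If $V_\infty=0$, then the joint law of $(Y^a)_{a\in[0,1]}$ is identified in every trial. This is the case whenever $m\ge4$ and there are functions $\beta_0,\beta_1$ such that
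$$\partial_aF_g(a,y)=\beta_0(a,y)\,p_g(a,y)+\beta_1(a,y)\,\partial_yp_g(a,y),\qquad g=1,\dots,m. \tag{5}$$

(b) If $m\le3$ and the observed densities are those of Example 1, then $W_\infty(c)>0$ for every bounded, measurable, nonelementary $c$.

Restriction (5) is an overidentified linear regression across trials, in which every term is observable. By the forward equation, it holds in Example 1 with $\beta_1=s$ and $\beta_0=\partial_ys-\mu$. Least squares then recovers $\mu$ and $s$. Part (a) shows that, with four trials, no other transportable law fits the data. Part (b) shows that, with three trials, even a continuum of doses identifies no estimand $\theta(c)$ beyond those in (3).

## 6. Conclusion

For continuous outcomes, what multiple experiments reveal about the joint distribution is controlled by the observable quantity $V_J$. We showed that this control has the optimal order, that it carries over to finite samples, and that it yields point identification for continuous treatments.

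Several limitations remain. Assumption 2 is strong when imposed on a continuum of doses, and is best suited to cumulative exposures such as treatment duration. The interval in Section 4 requires known smoothness bounds, and we give no efficient algorithm for computing it. We do not claim that $N$, or the exponent in Corollary 1, is optimal.

---

# Supplementary Material

## S1. Technical Proofs

We write $h=1/J$, $Y_j=Y^{a_j}$, $r_g=p_g/p_1$ and $\mathcal F_a=\sigma(Y^b:b\ge a)$. Constants $C$ may change from line to line and never depend on $J$.

### S1.1. Two Lemmas

**Lemma S1.** Assumption 2 holds if and only if, for all $a$ and $g$, the density of $\mathbb P_g$ with respect to $\mathbb P_1$ on $\mathcal F_a$ is $r_g(a,Y^a)$. In that case,
$$\mathbb E_1\{r_g(a,Y^a)\mid\mathcal F_b\}=r_g(b,Y^b),\qquad a<b. \tag{S1}$$

*Proof.* Both statements say that the conditional law of $(Y^b)_{b>a}$ given $Y^a$ is the same under $\mathbb P_g$ and $\mathbb P_1$. Restricting the density to $\mathcal F_b\subset\mathcal F_a$ gives (S1). ∎

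For the rest of this subsection, assume Conditions 1–2. Condition 1(i) gives $p_g(a,y)\asymp p_g(0,y_0)$ for $|y-y_0|\le2$. Integrating $|\partial_ap_g|\le Cp_g$ over the tail beyond $y$, and using Condition 1(ii), gives
$$|\partial_aF_g|\le Cp_g. \tag{S2}$$

By Leibniz's rule, the matrix $(\partial_y^ir_g/r_g)_{i<q,\,g\le q}$ has the determinant in Condition 2(ii). Hence this matrix and its inverse have entries in $C_b^\infty$. It follows that there is a monic differential operator $\mathcal D_a$ of order $q$, with uniformly bounded coefficients, whose kernel is spanned by $r_1(a,\cdot),\dots,r_q(a,\cdot)$. By (1), $\sum_g\kappa_g\partial_y^ir_g=\mathbb I(i=q-1)$ for $i<q$. Thus $\kappa_gr_g\in C_b^\infty$, and
$$\omega_a(t,x)=\sum_{g\le q}\kappa_g(a,t)\,r_g(a,x)$$
is the Cauchy function of $\mathcal D_a$.

For $f\in C^q$, choose $\lambda_g[f](a,y)$ so that $\sum_g\lambda_g[f](a,y)\,r_g(a,\cdot)$ agrees with $f$ at $y$ up to derivatives of order $q-1$. Variation of constants gives
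$$f(x)=\sum_{g\le q}\lambda_g[f](a,y)\,r_g(a,x)+\int_y^x\omega_a(t,x)\,\mathcal D_af(t)\,dt. \tag{S3}$$
Define
$$T_jf(y)=\sum_{g\le q}\lambda_g[f](a_{j-1},y)\,r_g(a_j,y),\qquad R_j=\int_{Y_j}^{Y_{j-1}}\omega_{a_{j-1}}(t,Y_{j-1})\,dt .$$
Each $\lambda_g[f]\,r_g$ is a combination of $f,\dots,f^{(q-1)}$ with coefficients in $C_b^\infty$, and these $q$ terms sum to $f$. Also $T_j1=1$, because $r_1=1$. Therefore
$$T_j=I+h\sum_{i=1}^{q-1}M_{ji}(y)\,\partial_y^i . \tag{S4}$$
Here the $M_{ji}$ and all their derivatives are uniformly bounded, and $|M_{ji}-M_{j'i}|\le C|a_j-a_{j'}|$. If $q=2$, we set $M_{j2}=0$.

**Lemma S2.** Under every law in $\mathcal I_J$:

(a) $C^{-1}\min(|\Delta_j|,1)^q\le R_j\le C|\Delta_j|^qe^{C|\Delta_j|}$;

(b) $\sum_j\mathbb E_1R_j=V_J\le C$;

(c) almost surely, for all $f$ with $\|f\|_q<\infty$ simultaneously,
$$\big|\mathbb E_1\{f(Y_{j-1})\mid\mathcal F_{a_j}\}-T_jf(Y_j)\big|\le C\|f\|_q\,\mathbb E_1(R_j\mid\mathcal F_{a_j}).$$
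Part (c) also holds with $\sigma(Y_j)$ in place of $\mathcal F_{a_j}$.

*Proof.* The function $\omega_a(t,\cdot)$ has a zero of order $q-1$ at $t$. By Condition 2(i) it has no other zero. Since $q-1$ is odd, it has the sign of $x-t$. So $R_j$ is the integral of $|\omega_{a_{j-1}}(t,Y_{j-1})|$ over the values $t$ between $Y_j$ and $Y_{j-1}$. Gronwall's inequality gives $|\omega_a(t,x)|\le C|x-t|^{q-1}e^{C|x-t|}$. For $|x-t|\le1$, we have $\omega_a(t,x)=(x-t)^{q-1}\{1/(q-1)!+O(|x-t|)\}$ uniformly. This proves (a).

For fixed $t$, the variable
$$\omega_{a_{j-1}}(t,Y_{j-1})\{\mathbb I(Y_{j-1}>t)-\mathbb I(Y_j>t)\}$$
is nonnegative. By Lemma S1, its mean under $\mathbb P_1$ is $\sum_g\kappa_g(a_{j-1},t)\{F_g(a_j,t)-F_g(a_{j-1},t)\}$. By (S2), this is at most $Ch\,p_1(0,t)$. Integrating in $t$ and summing over $j$ proves (b).

For (c), apply (S3) with $a=a_{j-1}$, $x=Y_{j-1}$ and $y=Y_j$. The remainder is at most $C\|f\|_qR_j$ in absolute value. Integrate against a regular conditional law of $Y_{j-1}$ and use the $q$ identities (S1). ∎

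### S1.2. Proof of Theorem 1 and Corollary 1

Part (b) of the theorem follows from Lemma S2(a)–(b). If $V_J=0$, it gives $Y^0=Y^1$ in trial 1, and (a) follows. So assume that $V_J>0$. By mollifying in $x$, we may also assume that $\|c\|_d<\infty$ for every $d$.

Iterating $T_j$ would lose $q-1$ derivatives at each dose. We instead construct an approximate solution of $f_j=T_jf_{j-1}$ that loses at most $N$ derivatives in total.

**Step 1: a weight.** Fix one law in $\mathcal I_J$, and put $v_j(y)=\mathbb E_1(R_j\mid Y_j=y)$. With $\Lambda=6(q+1)$, define
$$\nu(y)=V_J+\frac1{p_1(0,y)}\sum_j\mathbb E_1\frac{R_j}{\cosh(Y_j-y)},\qquad w=\Big(\frac{\nu}{1+\nu}\Big)^{1/\Lambda}.$$
Every derivative of $\nu$ is $O(\nu)$. Hence the derivatives of $\log w$ of order at least one are bounded, uniformly in $J$. Moreover $0<\inf w\le w\le1$, and
$$\int w^\Lambda(y)\,p_1(a,y)\,dy\le CV_J,\qquad \sum_j\int_{|y-y_0|\le1}v_j(y)\,dy\le C\nu(y_0). \tag{S5}$$

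**Step 2: $T_j$ is close to a diffusion step.** We claim that, for every $d\ge0$,
$$|\partial^d(hM_{j1})|+|\partial^d(hM_{j2})|+\sum_{i\ge3}|\partial^dM_{ji}|\le C_d\,w,\qquad M_{j2}\ge-Cw. \tag{S6}$$

Take a smooth $\varphi$ with $0\le\varphi\le1$, supported in $[-1,1]$ and equal to one near zero. For $1\le i\le q-1$, apply Lemma S2(c) to $x\mapsto(x-y)^i\varphi(x-y)$. Writing $m_i(y)=\mathbb E_1\{(Y_{j-1}-y)^i\varphi(Y_{j-1}-y)\mid Y_j=y\}$, we get
$$|m_i-i!\,hM_{ji}|\le Cv_j\quad\text{almost everywhere}.$$
For $0<\delta\le1$, Lemma S2(a) gives $\mathbb P_1(|\Delta_j|>\delta\mid Y_j=y)\le C\delta^{-q}v_j(y)$. Hence
$$|m_i|\le\delta+C\delta^{-q}v_j\quad(i\le2),\qquad |m_i|\le\delta\,m_2+C\delta^{-q}v_j\quad(i\ge3).$$
In the second case we also have $m_2\le C(h+v_j)$. Let $\Omega_j$ be any one of $hM_{j1}$, $hM_{j2}$, $\min(M_{j2},0)$, or $M_{ji}$ with $i\ge3$. Since $m_2\ge0$, in every case
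$$|\Omega_j(y)|\le C\{\delta+\delta^{-q}v_j(y)/h\}.$$
By (S5),
$$h\sum_j\int_{|y-y_0|\le1}|\Omega_j(y)|\,dy\le C\{\delta+\delta^{-q}\nu(y_0)\}.$$

The function $\Omega_j(y)$ is bounded and Lipschitz in $(a_j,y)$. So the left side is at least $C^{-1}\max_j|\Omega_j(y_0)|^3$. If $\nu(y_0)\le1$, the choice $\delta=\nu(y_0)^{1/(q+1)}$ gives $|\Omega_j(y_0)|\le Cw(y_0)^2$. If $\nu(y_0)>1$, the same bound follows from boundedness.

This proves the second part of (S6). For the first, use the interpolation inequality $\|\Omega\|_d^2\le C_d\|\Omega\|_0\|\Omega\|_{2d}$ on unit intervals, where $w$ varies by a bounded factor.

**Step 3: stability.** Choose a constant $C_0$ such that $M_{j2}+C_0w\ge w$. Put
$$L_j=M_{j1}\partial+(M_{j2}+C_0w)\partial^2,\qquad S_j(t)=e^{tL_j}.$$
Since $\inf w>0$, the operator $S_j(t)$ maps $C_b^\infty$ to itself. Define
$$\|f\|_{d,l}^2=\sup_y\sum_{i\le d}|\partial^i(f/w^l)|^2 .$$
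We claim that
$$\|S_j(t)f\|_{d,l}\le e^{C_{d,l}t}\|f\|_{d,l}, \tag{S7}$$
where the constant does not depend on $\inf w$.

We use Oleinik's argument. The function $u=S_j(t)f/w^l$ solves $\partial_tu=\alpha u''+\beta u'+\gamma u$. Here $\alpha\ge0$, and the three coefficients have uniformly bounded derivatives. With $u_i=\partial^iu$ and $H=\sum_{i\le d}u_i^2$, differentiation gives
$$\partial_tH\le\alpha H''+\beta H'-2\alpha\sum_{i\le d}u_{i+1}^2+2\alpha'\sum_{i\le d}i\,u_iu_{i+1}+CH .$$
Because $\alpha\ge0$, we have $(\alpha')^2\le2\alpha\sup|\alpha''|$. So the two sums together contribute at most $CH$, and the maximum principle gives (S7).

The error of the diffusion step is
$$E_j=T_j-S_j(h)=h\Big(\sum_{i\ge3}M_{ji}\partial^i-C_0w\,\partial^2\Big)-\int_0^h\frac{h-t}{h}\,(hL_j)\,L_jS_j(t)\,dt .$$
By (S6), the coefficients of the first bracket and of $hL_j$ are $O(w)$, together with all their derivatives. Hence
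$$\|E_jf\|_{d,\,l+1}\le C_{d,l}\,h\,\|f\|_{d+q+2,\,l}. \tag{S8}$$
Each application of $E_j$ thus gains one power of $w$.

**Step 4: an approximate solution.** Fix $z$. Set $f_0^0=c(\cdot,z)$, $f_0^l=0$ for $l\ge1$, and $f_j^{-1}=0$. Define
$$f_j^l=S_j(h)f_{j-1}^l+E_jf_{j-1}^{l-1}\quad(0\le l<\Lambda),\qquad f_j=\sum_{l=0}^{\Lambda-1}f_j^l .$$
By (S7), (S8) and $Jh=1$, induction on $l$ gives $\|f_j^l\|_{N-l(q+2),\,l}\le C\|c\|_N$. By construction, $T_jf_{j-1}-f_j=E_jf_{j-1}^{\Lambda-1}$. Since $N=\Lambda(q+2)$, we conclude that, uniformly in $z$,
$$\|f_j\|_q\le C\|c\|_N,\qquad |T_jf_{j-1}-f_j|\le C\|c\|_N\,h\,w^\Lambda. \tag{S9}$$

**Step 5: telescoping.** Write $f_j(y,z)$ to show the dependence on $z$, which is measurable. Under any law in $\mathcal I_J$,
$$\theta(c)-\int f_J(y,y)\,p_1(1,y)\,dy=\sum_j\mathbb E_1\{f_{j-1}(Y_{j-1},Y_J)-f_j(Y_j,Y_J)\}. \tag{S10}$$
The variable $Y_J$ is $\mathcal F_{a_j}$-measurable. By Lemma S2(c) and (S9), the right side is therefore bounded in absolute value by
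$$C\|c\|_N\sum_j\Big\{\mathbb E_1R_j+h\int w^\Lambda\,p_1(a_j,y)\,dy\Big\}.$$
By Lemma S2(b) and (S5), this is at most $C\|c\|_NV_J$. The integral in (S10) is the same for all laws in $\mathcal I_J$, which proves (a).

For Corollary 1, we may assume that $0<V_J\le1$. Bound $\mathbb I(z-x\le t)$ above and below by smooth functions that differ from it only where $|z-x-t|\le\delta$, and that satisfy $\|\cdot\|_N\le C\delta^{-N}$. The width is then at most $C(\delta+\delta^{-N}V_J)$. Take $\delta=V_J^{1/(N+1)}$. ∎

**Remark S1.** In Example 1, let $\mu$ and $s$ be constant, and let the control laws be normal with a common variance and distinct means. Then the $r_g(a,\cdot)$ are distinct exponentials, and $\mathcal D_a$ has bounded coefficients. The proof of Lemma S2 applies, with $V_J=O(J^{1-k})$ now following from its part (a). The functions $f_j(y,z)=\mathbb E_1^\circ\{c(Y^0,z)\mid Y_j=y\}$ satisfy $\|f_j\|_q\le\|c\|_q$. By Lemma S2(c), $|T_jf_{j-1}-f_j|\le C\|c\|_q\mathbb E_1^\circ(R_j\mid Y_j=y)$. Step 5 then gives $W_J(c)\le C\|c\|_qJ^{1-k}$.

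### S1.3. Proof of Proposition 1

Let $\pi(a,x;b,y)$ be the transition density in Example 1. We use the following published facts.

- **(P1)** The density $\pi$ is smooth for $a<b$ and has two-sided Gaussian bounds. Its derivatives have Gaussian upper bounds. The transition operators are uniformly bounded in each norm $\|\cdot\|_d$ (Friedman, 1964; Aronson, 1967).
- **(P2)** Integration against $\pi$ does not increase the number of sign changes of a function (Karlin and McGregor, 1959; Karlin, 1968).
- **(P3)** Let $u$ solve a uniformly parabolic linear equation with $C_b^\infty$ coefficients, and let $|u|\le Ce^{C|y|}$. If $u(a,\cdot)$ vanishes to infinite order at one point, at a time $a$ after the initial time, then $u$ vanishes at time $a$ and at all earlier times.

In (P3), vanishing at time $a$ is the theorem of Alessandrini and Vessella (2004). Vanishing at earlier times is backward uniqueness (Lions and Malgrange, 1960), applied to $u\,e^{-C'\sqrt{1+y^2}}$ with $C'>C$.

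**Condition 1.** The ratio $p_g(a,y)/p_g(0,y)$ solves a uniformly parabolic equation with $C_b^\infty$ coefficients and initial value one. It therefore lies in $C_b^\infty$ and is bounded away from zero. This gives Condition 1(i).

**Condition 2(i).** We use Sturm's zero-counting argument (see Angenent, 1988). Let $u$ be a nontrivial combination of $p_1,\dots,p_q$. At $a=0$ it is a positive function times a sum of $q$ distinct exponentials. It therefore has at most $q-1$ zeros, counted with multiplicity. By (P2), it has at most $q-1$ sign changes at every dose.

For $a>0$, each zero $y$ of $u(a,\cdot)$ has a finite order $d$, by (P3). Taylor's formula and the forward equation give, as $\epsilon\to0$,
$$\epsilon^{-d}u(a-\epsilon^2,y+\epsilon t)\ \longrightarrow\ \partial_y^du(a,y)\sum_{2i\le d}\frac{\{-s(a,y)\}^i\,t^{d-2i}}{i!\,(d-2i)!}.$$
The limit is a rescaled Hermite polynomial, which has $d$ simple real zeros. So $q$ zeros at dose $a$, counted with multiplicity, would force $q$ sign changes at a slightly lower dose. This is impossible.

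**Condition 2(ii).** Suppose that the determinant tends to zero along a sequence $(a^{(i)},y^{(i)})$. Translate the outcome by $y^{(i)}$ and divide each $p_g$ by $p_g(0,y^{(i)})$. By Condition 1(i), along a subsequence the coefficients and the solutions converge locally, with all derivatives. The limits are positive solutions of at most exponential growth. Their initial values are $e^{\vartheta_gy}\bar p(y)$ for some $\bar p>0$. The preceding argument did not use integrability, so their Wronskian vanishes nowhere. This is a contradiction. ∎

### S1.4. Proof of Theorem 2

Restricting a law to a coarser grid preserves Assumption 2, so $W_J\ge W_{iJ}$ for every positive integer $i$. It is therefore enough to treat large $J$. We will add jumps of probability $O(h^k)$ to the steps of $\mathbb P^\circ$, and cancel their effect on the marginals by changing the small increments.

**Step 1: an operator that annihilates the trials.** Let $p=(p_1,\dots,p_m)$. Let $\ell\le m\le q+1$ be the largest integer such that $p,\partial_yp,\dots,\partial_y^{\ell-1}p$ are linearly independent at some point of $(0,1)\times\mathbb R$. Let $a_*$ be the dose at such a point. On a small open rectangle $\mathcal T\times I$ around it, $\partial_y^\ell p$ is a smooth combination of these vectors. Hence there is a monic operator $\mathcal B_a$ of order $\ell$ whose kernel on $I$ is the span of the $p_g(a,\cdot)$.

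For $\iota\in\{0,1\}$, put $\mathcal Q_a=(\partial-\iota)^{q+1-\ell}\mathcal B_a$. Its order $q+1$ is odd, so $-\mathcal Q_a^*$ is monic, where the star denotes the formal adjoint. Let $\eta_a(x,t)$ be the Cauchy function of $-\mathcal Q_a^*$, with initial conditions at $x=t$. Then
$$\partial_x\eta_a(x,t)=(x-t)^{q-1}\{1/(q-1)!+O(|x-t|)\}.$$
Shrink the rectangle so that $\partial_x\eta_a$ has the sign of $x-t$ for both values of $\iota$. Fix an open interval $I_0$ with compact closure in $I$.

**Step 2: a direction in which the estimand moves.** Define
$$c_a(x_0,y)=\int\pi(a,y;1,z)\,c(x_0,z)\,dz,\qquad Q_a(x,y)=\int p_1(0,x_0)\,\pi(0,x_0;a,x)\,c_a(x_0,y)\,dx_0 .$$
Below, $\mathcal B_a$ and $\mathcal Q_a$ act on $x$. We claim that $\mathcal B_a\partial_yQ_a$ is not identically zero on $I_0^2$ at $a=a_*$.

Suppose that it is. For $y,y'\in I_0$, the function $Q_a(\cdot,y)-Q_a(\cdot,y')$ then agrees on $I_0$ with a combination of the $p_g(a,\cdot)$. Apply (P3) to the forward equation at positive doses, and let the dose tend to zero. This shows that
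$$p_1(0,\cdot)\{c_a(\cdot,y)-c_a(\cdot,y')\}\in\mathcal S:=\operatorname{span}\{p_g(0,\cdot)\}\subset L^1(\mathbb R).$$
Let $\xi$ be bounded and annihilate $\mathcal S$, and put $c_\xi(z)=\int\xi(x)p_1(0,x)c(x,z)\,dx$. Then $\int\pi(a,y;1,z)c_\xi(z)\,dz$ is constant for $y\in I_0$. By (P3) for the backward equation, $c_\xi$ is constant almost everywhere.

Countably many such $\xi$ separate the points of $L^1/\mathcal S$. So the class of $p_1(0,\cdot)c(\cdot,z)$ in this quotient is the same for almost every $z$. This says that $c$ has the form (3) almost everywhere, which is a contradiction.

The kernels of $\partial^{q+1-\ell}$ and $(\partial-1)^{q+1-\ell}$ meet only at zero. We can therefore fix $\iota$ so that $\mathcal Q_{a_*}\partial_yQ_{a_*}\ne0$ at some off-diagonal point of $I_0^2$. By continuity, there are a compact interval $\mathcal T_0\subset\mathcal T$ and a smooth function $\chi$, compactly supported in $I_0^2$ away from the diagonal, such that
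$$\int_{\mathcal T_0}\iint\chi\;\mathcal Q_a\partial_yQ_a\,dx\,dy\,da\ne0. \tag{S11}$$

**Step 3: jumps that leave the marginals unchanged.** Let $u$ be smooth, positive on $I_0$ and zero elsewhere. For $x\in I$, put
$$U_a^-(x)=\int_{t<x}\eta_a(x,t)u(t)\,dt,\qquad U_a^+(x)=\int_{t>x}\eta_a(x,t)u(t)\,dt .$$
Then $\mathcal Q_a^*U_a^\pm=\pm u$. On $I_0$ we have $(U_a^-)'>0>(U_a^+)'$. Also, $U_a^-$ vanishes to the left of $I_0$, and $U_a^+$ vanishes to the right of it. For a parameter $\tau$, define
$$\Psi_a(x,y)=U_a^-(x\wedge y)\,U_a^+(x\vee y)+\tau\chi(x,y),$$
extended by zero outside $I_0^2$. This function is smooth off the diagonal. When $\tau=0$,
$$\mathcal Q_a^*\partial_y\Psi_a=\begin{cases}-u(x)\,(U_a^+)'(y),&x<y,\\ \ \ u(x)\,(U_a^-)'(y),&x>y,\end{cases}$$
which is strictly positive in $I_0^2$ off the diagonal. Hence there is $\tau_0>0$ such that $\mathcal Q_a^*\partial_y\Psi_a\ge0$ off the diagonal for all $|\tau|\le\tau_0$ and $a\in\mathcal T_0$.

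Let $\delta=\sqrt h$. Let $\rho_\delta$ be the rescaling to $[-\delta,\delta]$ of a fixed smooth even probability density on $[-1,1]$. Put
$$\zeta_a=\mathcal Q_a^*\,\partial_y(\Psi_a*_y\rho_\delta).$$
Then $\zeta_a\ge0$ where $|x-y|>\delta$. The function $\Xi_a(x,t)=\Psi_a(x,x+t)$ is smooth in $x$, and all its $x$-derivatives are Lipschitz in $t$. Since $(\Psi_a*_y\rho_\delta)(x,y)=(\Xi_a*_t\rho_\delta)(x,y-x)$, its derivatives of order at most $q+2$ are $O(\delta^{-q-1})$. Therefore $|h^k\zeta_a|\le C/\delta$.

Call step $j$ *active* if $[a_{j-1},a_j]\subset\mathcal T_0$. At active steps, replace the transition density by
$$\tilde\pi_j(x,y)=\pi(a_{j-1},x;a_j,y)+\epsilon h^k\zeta_{a_{j-1}}(x,y).$$
By (P1), the first term is at least $1/(C\delta)$ when $|x-y|\le\delta$. So $\tilde\pi_j\ge0$ for all sufficiently small $\epsilon>0$, uniformly in $J$. Integration by parts gives
$$\int\zeta_a(x,y)\,dy=0,\qquad\int p_g(a,x)\,\zeta_a(x,y)\,dx=0\quad(g=1,\dots,m).$$
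Thus $\tilde\pi_j$ is a transition density that carries each $p_g(a_{j-1},\cdot)$ to $p_g(a_j,\cdot)$. The resulting Markov law $\tilde{\mathbb P}$ has the same transitions in all trials, so it belongs to $\mathcal I_J$.

**Step 4: the change in the estimand.** Define
$$Z_a^\delta f(x)=\int\zeta_a(x,y)f(y)\,dy=-\mathcal Q_a^*\int\Xi_a(x,t)\,(f'*\rho_\delta)(x+t)\,dt,$$
and let $Z_a^0$ be the last expression without the convolution. This formula gives, uniformly in $\delta$,
$$\|Z_a^\delta f\|_d\le C_d\|f\|_{d+q+2},\qquad\|Z_a^\delta f-Z_a^0f\|_0\le C\delta\|f\|_{q+3}. \tag{S12}$$

Replacing the transitions one at a time gives
$$\tilde\theta(c)-\theta^\circ(c)=\epsilon h^k\sum_{j\text{ active}}\tilde{\mathbb E}_1H_j(Y_0,Y_{j-1}),\qquad H_j(x_0,\cdot)=Z^\delta_{a_{j-1}}c_{a_j}(x_0,\cdot).$$
Since $\mathcal T_0$ is bounded away from $1$, all $y$-derivatives of $c_{a_j}(x_0,y)$ are uniformly bounded. By (S12), the same holds for $H_j$. Applying the same replacement to $H_j$, with (P1) and (S12), gives
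$$|\tilde{\mathbb E}_1H_j(Y_0,Y_{j-1})-\mathbb E_1^\circ H_j(Y_0,Y_{j-1})|\le C\epsilon h^{k-1}\le C\epsilon .$$
What remains is a Riemann sum. As $J\to\infty$,
$$\tilde\theta(c)-\theta^\circ(c)=\epsilon h^{k-1}\{\Gamma(\tau)+o(1)+O(\epsilon)\},\qquad \Gamma(\tau)=\int_{\mathcal T_0}\mathbb E_1^\circ\big[\{Z_a^0c_a(Y^0,\cdot)\}(Y^a)\big]\,da .$$
The function $\Gamma$ is affine in $\tau$. By integration by parts, its slope is minus the integral in (S11). Choose $|\tau|\le\tau_0$ with $\Gamma(\tau)\ne0$, and then choose $\epsilon$ small. For all large $J$,
$$|\tilde\theta(c)-\theta^\circ(c)|\ge\tfrac12\,\epsilon\,|\Gamma(\tau)|\,J^{1-k}. \tag{S13}$$
This proves the lower bound.

Finally, $\mu$ and $s$ are bounded, so $\mathbb E_1^\circ(|\Delta_j|^{2k}e^{C|\Delta_j|})\le Ch^k$. Under Conditions 1–2, Theorem 1 gives $W_J(c)\le C\|c\|_NV_J\le C\|c\|_NJ^{1-k}$. This proves the exact order. ∎

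### S1.5. Proof of Theorem 3

For a class of sets with shatter coefficient $\mathbb S$, each of the two bounds
$$\sup_B\frac{P(B)-\widehat P(B)}{\sqrt{P(B)}}\le t,\qquad\sup_B\frac{\widehat P(B)-P(B)}{\sqrt{\widehat P(B)}}\le t,\qquad t=2\sqrt{\frac{\log\mathbb S(2n)+\log(4/\delta)}{n}},$$
holds with probability at least $1-\delta$ (Boucheron et al., 2005, Theorem 5.1). For rectangles, $\mathbb S(2n)\le(2n+1)^4$. Taking $\delta=\alpha/(2m)$ shows that the true law satisfies (4) with probability at least $1-\alpha$. This proves (a).

For (c), take two laws in $\mathcal I_J\subset\mathcal M_J$ whose estimands differ by at least $W_J(c)/2$. They generate the same data distribution. A valid interval therefore covers both estimands with probability at least $1-2\alpha$.

For (b), we may assume that $\gamma<1$. Work on the event above, and let $\mathbb P'\in\mathcal M_J$ satisfy (4). In this proof, primes refer to $\mathbb P'$. Write $\nabla u(a_{j-1})=\{u(a_j)-u(a_{j-1})\}/h$ and $\sigma_g(y)=p_g(0,y)+p_g'(0,y)$.

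**Step 1: the densities are close.** We claim that, at the assigned doses and for $i\le q$,
$$|\partial_y^i(p_g'-p_g)|+|\nabla(p_g'-p_g)|+|\nabla(F_g'-F_g)|\le Ct_n^{1-\gamma}\sigma_g^{1/2}. \tag{S14}$$

Fix $y_0$. On $[0,1]\times[y_0,y_0+1]$, the function $D=(p_g'-p_g)/\sigma_g(y_0)$ has uniformly bounded derivatives. Both laws satisfy (4). Hence the integral of $D$ over any subrectangle, against the dose law times Lebesgue measure, is $O(\eta)$, where $\eta=t_n\sigma_g(y_0)^{-1/2}$.

Take an integer $\ell$ with $(\ell-q)/(\ell+2)\ge1-\gamma$, and put $\varrho=\eta^{1/(\ell+2)}$. We show that $|\partial_y^iD|+|\nabla D|\le C\eta^{1-\gamma}$. This is trivial if $\varrho>1/(2\ell)$, so assume otherwise.

Divide an interval of length $2\ell\varrho$ into $2\ell$ equal pieces. A polynomial of degree less than $\ell$ is bounded on this interval by a constant times the largest of its absolute averages over the $\ell$ alternate pieces. This holds for any averaging weights, because each average is a value of the polynomial and Lagrange interpolation applies. We use this fact for the Taylor polynomial of $D$, whose remainder is $O(\varrho^\ell)$.

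- If $\varrho\ge2h$, every dose interval of length $\varrho$ has probability at least $\varrho/4$. So the averages of $D$ over squares of side $\varrho$ are $O(\eta\varrho^{-2})=O(\varrho^\ell)$. Using the fact in each variable shows that the derivatives of $D$ of order $i$ are $O(\varrho^{\ell-i})$.
- If $\varrho<2h$, each single dose has probability at least $\varrho/4$. Using the fact in $y$ alone gives $|\partial_y^iD(a_j,\cdot)|\le C\varrho^{\ell-i}$. Hence $|\nabla D|\le C\varrho^\ell/h\le C\varrho^{\ell-1}$.

In both cases the bound is $C\varrho^{\ell-q}\le C\eta^{1-\gamma}$. Since $\sigma_g$ is bounded, this proves (S14) for the first two terms. For the third, integrate the second over the tail beyond $y$ and use Condition 1(ii).

**Step 2: the operators are close.** Put
$$e(y)=\min\Big\{1,\ t_n^{1-\gamma}\max_{g\le q}p_g(0,y)^{-1/2}\Big\}.$$
By the overlap requirement, $\int e\,p_1(a,\cdot)\le Ct_n^{1-\gamma}$.

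For $g\le q$, the ratios $\partial_y^ip_g/p_g$, $\nabla p_g/p_g$ and $\nabla F_g/p_g$ are bounded under both laws. Dividing (S14) by $\max(p_g,p_g')\asymp\sigma_g$ shows that they differ between the two laws by $O(e)$. The quantities $M_{ji}$ and $\kappa_gr_g$ are rational functions of these ratios, with denominators bounded away from zero. So they also differ by $O(e)$. In the same way, $(p_1-p_1')^+\le Ce\,p_1$. Finally, (2) can be written as
$$V_J=h\sum_j\int p_1\sum_{g\le q}(\kappa_gr_g)\frac{\nabla F_g}{p_g}\,dy,$$
with the integrand evaluated at $a_{j-1}$. Together these facts give
$$|T_j'f-T_jf|\le Ch\,e\,\|f\|_q,\qquad \int|p_1'-p_1|(a_j,y)\,dy+|V_J'-V_J|\le Ct_n^{1-\gamma}. \tag{S15}$$

**Step 3: the estimands are close.** Construct $w$ and $f_j$ from the true law as in Section S1.2. Apply (S10) and Lemma S2 under $\mathbb P'$. By (S9) and (S15),
$$\Big|\theta'(c)-\int f_J(y,y)\,p_1'(1,y)\,dy\Big|\le C\|c\|_N\Big\{V_J'+h\sum_j\int(w^\Lambda+e)\,p_1'(a_j,y)\,dy\Big\}.$$
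The functions $w$, $e$ and $f_J/\|c\|_N$ are bounded. So (S15) lets us replace $p_1'$ by $p_1$ and $V_J'$ by $V_J$, at a cost of $C\|c\|_Nt_n^{1-\gamma}$. By (S5), every such $\theta'(c)$ lies within $C\|c\|_N(V_J+t_n^{1-\gamma})$ of one fixed number. Since $t_n^{1-\gamma}\le Cn^{-1/2+\gamma}$, this proves (b). ∎

### S1.6. Proof of Theorem 4

**Part (a).** We have $|\partial_a\kappa_g|\le C/r_g$. Together with (S2), this gives $V_J=V_\infty+O(h)$. So $V_J\to0$.

Fix rational doses $a<b$ and a function $\phi\in C_b^\infty$. Let $J$ run through the multiples of a common denominator of $a$ and $b$. Build $w$ from one fixed member of $\mathcal I_\infty$. Run Step 4 of Section S1.2 starting from $\phi$ at dose $a$, and call the result at dose $b$ $f^{(J)}$. Lemma S2(c) holds for the full $\sigma$-fields $\mathcal F_{a_j}$, with the same proof. Telescoping gives, under every law in $\mathcal I_\infty$,
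$$\mathbb E_1\big|\mathbb E_1\{\phi(Y^a)\mid\mathcal F_b\}-f^{(J)}(Y^b)\big|\le C\|\phi\|_NV_J\longrightarrow0 .$$
Hence $\mathbb E_1\{\phi(Y^a)\mid\mathcal F_b\}$ is a function of $Y^b$, and it is the same function under all these laws. Working downward from the largest dose, we obtain every finite-dimensional distribution at rational doses. Right-continuity then determines $\mathbb P_1$, and Lemma S1 determines each $\mathbb P_g$.

If $m\ge4$, then (1) gives $\sum_g\kappa_gp_g=\sum_g\kappa_g\partial_yp_g=0$. So (5) implies $V_\infty=0$.

**Part (b).** Here $k=1$. Take the chains of Section S1.4, with $\epsilon$ and $\tau$ fixed as in (S13). Extend them by $Y^a=Y_{\lfloor aJ\rfloor}$, constant after $a=1$. The perturbations are supported in a fixed compact set. So (S12), applied to cut-off versions of $y$ and $y^2$, gives
$$|\tilde{\mathbb E}(\Delta_j\mid Y_{j-1})|+\tilde{\mathbb E}(\Delta_j^2\mid Y_{j-1})\le Ch .$$
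Consequently $\tilde{\mathbb E}(Y^{T+t}-Y^T)^2\le C(t+h)$ for every bounded stopping time $T$ and every $t\le1$. The criterion of Aldous (1978) now gives tightness in the Skorokhod space. Take a subsequence that converges in every trial.

The limit satisfies $\mathbb E_g(Y^b-Y^a)^2\le C|b-a|$, so it has no fixed discontinuities. All finite-dimensional distributions therefore converge, and the limit has the densities $p_g(a,\cdot)$.

Let $\xi$ be a continuous, compactly supported function of $Y^a$ and finitely many $Y^b$ with $b>a$. By Lemma S1,
$$\tilde{\mathbb E}_g\,\xi=\tilde{\mathbb E}_1\{\xi\;r_g(\lfloor aJ\rfloor/J,\,Y^a)\}.$$
Since $r_g$ is continuous, this identity passes to the limit. By Lemma S1 again, the limit satisfies Assumption 2, so it belongs to $\mathcal I_\infty$.

Finally, the transitions after $\mathcal T_0$ are unchanged. By (P1), the density of $(Y^0,Y^1)$ in trial 1 is therefore at most $Cp_1(0,x)$, uniformly in $J$. This bound and tightness extend weak convergence to every bounded measurable $c$. By (S13), the estimand under the limit law differs from $\theta^\circ(c)$. ∎
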